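# A short proof of the continuity of radial and two-sided radial SLE at the terminal point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of Lawler's three theorems on the behaviour of radial and two-sided radial SLE$_\kappa$ at the terminal point. It uses two elementary lemmas on conformal maps and one supermartingale, and it quotes no SLE hitting estimate. It also proves more: the uniform escape estimate, previously known for $\kappa\le4$, holds for all $\kappa<8$.

## 1. Introduction

Fix $0<\kappa<8$ and put $\alpha=8/\kappa-1>0$. Let $\mathbb D$ be the unit disc and $\mathbb D_r=e^{-r}\mathbb D$. For a curve $\gamma$, let $\rho_r$ be its first hitting time of $\partial\mathbb D_r$, and let $\mathcal G_r$ be the $\sigma$-algebra generated by the curve up to time $\rho_r$. Constants $C$ depend only on $\kappa$.

**Theorem.** *Let $\gamma$ be either radial SLE$_\kappa$ in $\mathbb D$ from $1$ to $0$, or two-sided radial SLE$_\kappa$ from $1$ to any other boundary point through $0$, stopped at $0$. Then for all real $0\le s\le r$,*
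$$
\mathbb P\{\gamma[\rho_r,\infty)\not\subset\mathbb D_s\mid\mathcal G_r\}\le C e^{-\alpha(r-s)/2}. \tag{1}
$$

This contains Theorems 1–3 of Lawler [L], which make the following three assertions.

**(a)** For both curves and all positive integers $j,k,n$,
$$
\mathbb P\{\gamma[\rho_{n+k},\infty)\subset\mathbb D_j\mid\mathcal G_{n+k}\}\ge(1-Ce^{-n\alpha/2})\,\mathbf 1\{\gamma[\rho_k,\rho_{n+k}]\subset\mathbb D_j\}.
$$
The indicator vanishes unless $j<k$. In that case $\mathbb D_k\subset\mathbb D_j$, and (a) follows from (1) with $s=k$, $r=n+k$.

**(b)** For radial SLE$_\kappa$ with $\kappa\le4$, the bound (1) holds with $s=k$, $r=n+k$. This is a special case of the theorem.

**(c)** For both curves there is $u>0$ such that, for all integers $k,n\ge0$,
$$
\mathbb P\{\gamma[\rho_{n+k},\infty)\cap\partial\mathbb D_k\ne\emptyset\mid\mathcal G_k\}\le Ce^{-un},
$$
and $\gamma(t)\to0$ almost surely. Taking conditional expectations in (1) gives the bound with $u=\alpha/2$. Taking expectations and letting $r\to\infty$ gives $\limsup_{t\to\infty}|\gamma(t)|\le e^{-s}$ almost surely, for every $s$.

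### Previous work

Zhan found an error in the original proof of (b). Field and Lawler [FL] corrected it and proved (1) for both curves when $\kappa\le4$, where the bound is sharp up to the constant. The simplest complete proof of (a)–(c) that I know is therefore [L] combined with [FL]. It has these parts:

- the chordal boundary estimate of Alberts and Kozdron [AK];
- a transfer of that estimate to radial SLE by a change of measure and a geometric renewal argument, which is the hardest step of [L];
- topological and extremal-length lemmas on the crosscuts lying on a circle, and a bound on the sum of their excursion measures;
- a separate argument for the two-sided curve;
- a Markov chain comparison for (c), which gives no value of $u$.

The later papers [AP] and [HPW, Appendix A] refine or generalize this method. Miller and Sheffield [MS] proved endpoint continuity for radial SLE$_\kappa(\rho)$ within their theory of Gaussian free field flow lines, without uniform estimates.

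### What is new

The proof below needs none of the five parts above. It treats both curves and all $\kappa<8$ together. To my knowledge, (1) is new for $4<\kappa<8$. The lack of such a bound is noted in [L] after Theorem 3.

At time $\rho_r$ we map the remaining domain onto the upper half-plane $\mathbb H$, sending $0$ to $i$ and *the tip of the curve to $\infty$*. Let $E$ be the image of the part outside $\mathbb D_s$, and let $\varepsilon=e^{-(r-s)/2}$. We prove three things.

1. The set $E$ lies below height $C\varepsilon$.
2. It can therefore be covered by discs centred on $\mathbb R$ whose radii satisfy $\sum\varepsilon_j^\alpha\le C\varepsilon^\alpha$.
3. In bounded time, the curve hits any such disc with probability at most $C\varepsilon_j^\alpha$.

The outline of a union bound followed by a sum over scales is Lawler's. In [L, FL] the union is over crosscuts, and summing over them requires $\alpha\ge1$. Step 2 works for every $\alpha>0$.

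## 2. Definitions and standard facts

We use the normalization of [L]. Put $a=2/\kappa$, so that $\alpha=4a-1$. A continuous real function $U$ with $U_0=0$ drives the Loewner flow
$$
\partial_th_t(z)=a\cot(h_t(z)-U_t),\qquad h_0(z)=z,\qquad g_t(e^{2iz})=e^{2ih_t(z)}.
$$
The map $g_t$ is conformal from $D_t$ onto $\mathbb D$, where $D_t$ is the set of points of $\mathbb D$ whose flow survives beyond time $t$. It satisfies $g_t(0)=0$ and $g_t'(0)=e^{2at}$.

Let $W$ be a standard Brownian motion. The two processes are defined by
$$
-dU_t=dW_t+b\cot\Theta_t\,dt,\qquad \Theta_t=h_t(\theta)-U_t .
$$
Radial SLE has $b=0$, and then all terms containing $\Theta$ are omitted. Two-sided radial SLE towards $e^{2i\theta}$, $0<\theta<\pi$, has $b=a$. In that case $d\Theta=2a\cot\Theta\,dt+dW$, and $\Theta$ stays in $(0,\pi)$ because $2a>1/2$.

We use only two facts about SLE.

**Existence of the curve** ([RS]; see [La, Chapter 6] for the radial case, from which the two-sided case follows by Girsanov's theorem). There is a continuous curve $\gamma:[0,\infty)\to\overline{\mathbb D}$ such that $D_t$ is the component of $\mathbb D\setminus\gamma[0,t]$ containing $0$. The map $g_t^{-1}$ extends continuously to $\overline{\mathbb D}$, and $\gamma(t)=g_t^{-1}(e^{2iU_t})$.

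**Markov property.** Given the past at a finite stopping time $\tau$, we have $\gamma(\tau+t)=g_\tau^{-1}(e^{2iU_\tau}\tilde\gamma(t))$. Here $\tilde\gamma$ is a curve of the same kind, with $\theta$ replaced by $\Theta_\tau$.

We also use the **Beurling estimate** [La, Section 3.8]: if a curve joins $\{|z|=2\}$ to $\infty$, then planar Brownian motion from a point $z$ with $|z|>2$ reaches that circle before the curve with probability at most $C|z|^{-1/2}$.

The Schwarz lemma and Koebe's $1/4$ theorem give $r-\log4\le2a\rho_r\le r$. Hence each $\rho_r$ is finite, $\rho_r\to\infty$, and
$$
\rho_{r+1}-\rho_r\le t_0:=\frac{1+\log4}{2a}. \tag{2}
$$

Finally, $B(w,\varepsilon)$ denotes an open disc, and $m(w)=(w-i)/(w+i)$. The map $m$ takes $\mathbb H$ onto $\mathbb D$, with $m(\infty)=1$ and $m(-\cot z)=e^{2iz}$.

## 3. Two lemmas on conformal maps

Fix $r>0$, write $\rho=\rho_r$, and set
$$
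f(w)=e^r\,g_\rho^{-1}\big(e^{2iU_\rho}m(w)\big). \tag{3}
$$
This map is continuous on $\overline{\mathbb H}\cup\{\infty\}$ and takes $\mathbb H$ conformally onto $D=e^rD_\rho\supset\mathbb D$. We have $f(i)=0$, and the tip $p=f(\infty)=e^r\gamma(\rho)$ lies on $\partial\mathbb D$.

Since the tip has not been visited before, $\infty$ is its only preimage. Here is the standard argument. Suppose $f(u)=p$ with $u$ real. Then $f$ maps the vertical ray from $u$ to $\infty$ onto a Jordan curve $J\subset D\cup\{p\}$. The connected set $e^r(\partial\mathbb D\cup\gamma[0,\rho))$ misses $J$, so it lies outside $J$, and it contains $\partial D\setminus\{p\}$. The inside of $J$ therefore lies in $D$ and is the image of one of the two quadrants beside the ray. Then $f\equiv p$ on a real half-line, which is impossible by Schwarz reflection.

**Lemma 1 (height).** *There is an absolute constant $C_0$ such that $\operatorname{Im}w\le C_0|f(w)|^{-1/2}$ for all $w\in\mathbb H$ with $|f(w)|>2$.*

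*Proof.* Let $\phi=f^{-1}$ and $H=\operatorname{Im}\phi$. The Green's function of $D$ is
$$
G(z,\zeta)=\frac12\log\left(1+\frac{4H(z)H(\zeta)}{|\phi(z)-\phi(\zeta)|^2}\right).
$$
Write $z^*=1/\bar z$ and fix $\zeta\in\mathbb D$. The function $z\mapsto G(z^*,\zeta)-G(z,\zeta)$ is superharmonic on $D\setminus\overline{\mathbb D}$. It vanishes on $D\cap\partial\mathbb D$ and has nonnegative lower limits on $\partial D$. By the minimum principle, $G(z,\zeta)\le G(z^*,\zeta)$.

Let $\zeta\to p$ within $\mathbb D$. Then $\phi(\zeta)\to\infty$, so $G(z,\zeta)/G(z^*,\zeta)\to H(z)/H(z^*)$. With Harnack's inequality in $\mathbb D$, this gives
$$
H(z)\le H(z^*)\le3H(0)=3\qquad(z\in D,\ |z|\ge2).
$$
On $D\cap\{|z|\ge2\}$ the map $\phi$ is bounded, because $|f(\infty)|=1$. So on this set the harmonic function $H$ tends to $0$ at $\partial D$. Thus $H(z)$ is at most $3$ times the probability that Brownian motion from $z$ reaches the circle of radius $2$ before leaving $D$. The complement of $D$ contains a curve from $p$ to $\infty$, so the Beurling estimate gives $H(z)\le C_0|z|^{-1/2}$. ∎

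The reflection inequality for $G$ is classical. Reflection in a circle is also used in [FL], to count crosscuts. The next lemma is a variant of the classical length–area argument.

**Lemma 2 (covering).** *Let $F$ be continuous on $\overline{\mathbb H}$ and univalent on $\mathbb H$, with $|F(w)|\le1$ whenever $\operatorname{Im}w\ge\varepsilon$. Then $\{|F|\ge2\}$ is covered by countably many discs $B(u_j,\varepsilon_j)$ with $u_j\in\mathbb R$ and $\sum_j\varepsilon_j^\alpha\le C\varepsilon^\alpha$.*

*Proof.* By scaling, take $\varepsilon=1$. Put $\beta=\alpha/2$. Suppose $|F(u+iv)|\ge2$, and let $v'\in[v,1)$ be the greatest height at which $|F(u+iv')|=2$. Since $|F(u+i)|\le1$,
$$
\int_{v'}^1|F'(u+iy)|\,dy\ge1=\int_0^1\beta y^{\beta-1}\,dy .
$$
So for some $y\in(v',1)$ we have
$$
y|F'(u+iy)|\ge\beta y^\beta\qquad\text{and}\qquad|F(u+iy)|<2 .
$$
The disc $B(u+iy,y)\subset\mathbb H$ contains $u+iv$ in its closure. By Koebe's $1/4$ theorem, its image contains a disc of radius $\beta y^\beta/4$ centred in $B(0,2)$.

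By Vitali's covering lemma, we can choose countably many disjoint discs $B(u_j+iy_j,y_j)$ from this family so that every disc of the family lies in some $B(u_j+iy_j,5y_j)$. The discs $B(u_j,7y_j)$ then cover $\{|F|\ge2\}$. The images of the chosen discs are disjoint, so comparing areas gives
$$
\sum_j(\beta y_j^\beta/4)^2\le(2+\beta/4)^2 .
$$
Hence $\sum_jy_j^\alpha\le C$. ∎

## 4. The probability of hitting a disc

**Lemma 3.** *For both curves, all $\theta$, all $u\in\mathbb R$ and all $\varepsilon>0$,*
$$
\mathbb P\{m^{-1}(\gamma[0,t_0])\cap B(u,\varepsilon)\ne\emptyset\}\le C\varepsilon^\alpha .
$$

The proof modifies the familiar boundary observable $(h_t'(x)/\sin(h_t(x)-U_t))^\alpha$; see [SZ] for its chordal form. We replace the derivative by the radius $R_t$ of a disc that traps the flow near $x$. A factor $\psi_t$, suggested by the SLE$_\kappa(\rho)$ martingales of [SW], absorbs the extra drift of the two-sided curve.

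*Proof.* We may assume $\varepsilon\le1/2$. Write $u=-\cot x$ with $0<x<\pi$. On $B(u,\varepsilon)$, the inverse of $-\cot$ has derivative $1/(1+w^2)$, of modulus at most $4/(1+u^2)=4\sin^2x$. So it suffices to bound the probability that $\gamma[0,t_0]$ meets the open set
$$
V=\{e^{2iz}:|z-x|<R_0\},\qquad R_0=4\varepsilon\sin^2x .
$$

**Step 1: the observable.** Put $X_t=h_t(x)-U_t$, $S_t=\sin X_t$ and $c_t=\cot X_t$. These are defined until the time $T\le\infty$ at which $S$ reaches $0$, and
$$
dX=(ac+b\cot\Theta)\,dt+dW,\qquad S^{-2}=1+c^2 .
$$
Let $K=16a$. Define $R_t$, starting from $R_0$, by
$$
\frac{d}{dt}\log R=-\frac a{S^2}+\frac{KR}{S^3}. \tag{4}
$$

If $b=0$ or $x=\theta$, put $\psi\equiv1$. Otherwise put $\psi=\Delta/\sin\Delta$, where $\Delta=\Theta-X$, so that $0<|\Delta|<\pi$. In all cases,
$$
\psi\ge1,\qquad\psi_0\le\frac\pi{\sin x},\qquad\frac d{dt}\log\psi\le b\,c\cot\Theta. \tag{5}
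$$
This is clear when $\psi\equiv1$. Otherwise, the first two bounds hold because $\Delta/\sin\Delta$ increases with $|\Delta|$ and $|\Delta_0|\le\max(x,\pi-x)$. For the third, the equation $\dot\Delta=a(\cot\Theta-\cot X)$ and the bound $\cot'\le-1$ give
$$
\frac d{dt}\log|\Delta|\le-a,\qquad\frac d{dt}\log|\sin\Delta|=-a(1+c\cot\Theta),
$$
and we subtract.

Now set
$$
Q_t=e^{t_0-t}\,\psi_t\,\frac{R_t}{S_t},\qquad\delta=\frac1{2K}<\frac14,\qquad\sigma=\inf\{t<T:Q_t\ge\delta\},
$$
with $\inf\emptyset=\infty$. By (5), $Q_0\le4\pi e^{t_0}\varepsilon$, so we may assume $Q_0<\delta$. From now on we consider times $t\le\sigma\wedge t_0$ with $t<T$. At these times $R/S\le Q\le\delta$. In particular, the solution of (4) has not blown up.

**Step 2: if $\sigma>t_0$, then $\gamma[0,t_0]$ misses $V$.** For complex $\xi$ with $|\xi|\le S/4$ we have $|\cos(X+\xi)|\le2$. Taylor's theorem then gives
$$
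\tfrac12S\le|\sin(X+\xi)|\le\tfrac32S,\qquad\Big|\cot(X+\xi)-\cot X+\frac{\xi}{S^2}\Big|\le\frac{16|\xi|^2}{S^3}. \tag{6}
$$
Take $z\in\mathbb H$ with $|z-x|<R_0$, and let $\xi_t=h_t(z)-h_t(x)$. Then $\dot\xi=a(\cot(X+\xi)-\cot X)$. As long as $|\xi|\le R$, (6) gives
$$
\frac d{dt}\log|\xi|\le-\frac a{S^2}+\frac{K|\xi|}{S^3}\le\frac d{dt}\log R .
$$
So the inequality $|\xi|<R$ persists, the flow of $z$ survives, and
$$
\tfrac12S_t\le|\sin(h_t(z)-U_t)|\le\tfrac32S_t\qquad(t\le t_0,\ t<T).
$$
For such $t$, the lower bound shows that $g_t(V\cap D_t)$ stays away from $e^{2iU_t}$. Since $V$ is open and $\gamma(t)=g_t^{-1}(e^{2iU_t})$, it follows that $\gamma(t)\notin V$.

If $T\le t_0$, the upper bound shows that all of $V\cap\mathbb D$ is swallowed at time $T$. Then for $t\ge T$ the open set $V$ misses $\overline{D_t}$, which contains $\gamma(t)$.

**Step 3: $\mathbb P\{\sigma\le t_0\}\le C\varepsilon^\alpha$.** Itô's formula gives
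$$
d\log S=\big[ac^2+bc\cot\Theta-\tfrac12(1+c^2)\big]dt+c\,dW .
$$
By (4) and (5), $\log Q$ therefore has martingale part $-c\,dW$ and drift at most
$$
-1+(KQ-a)(1+c^2)-ac^2+\tfrac12(1+c^2)\ \le\ \Big(KQ-\frac\alpha2\Big)c^2 .
$$
Here we used $KQ\le\frac12$ and $\frac\alpha2=2a-\frac12$. Let
$$
\Phi(q)=\int_0^qv^{\alpha-1}e^{-2Kv}\,dv\le\frac{q^\alpha}\alpha .
$$
The first two derivatives of $\Phi$ with respect to $\log q$ are $q^\alpha e^{-2Kq}$ and $(\alpha-2Kq)q^\alpha e^{-2Kq}$. So the drift of $\Phi(Q)$ is at most
$$
Q^\alpha e^{-2KQ}c^2\Big[\Big(KQ-\frac\alpha2\Big)+\frac12(\alpha-2KQ)\Big]=0 .
$$
Let $T_n$ be the first time that $S\le1/n$. Stopped at $\sigma\wedge t_0\wedge T_n$, the process $\Phi(Q)$ is a bounded nonnegative supermartingale. Applying optional stopping and letting $n\to\infty$, we get
$$
\mathbb P\{\sigma\le t_0\}\le\frac{\Phi(Q_0)}{\Phi(\delta)}\le C\varepsilon^\alpha .
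$$
Together with Step 2, this proves the lemma. ∎

## 5. Proof of the theorem

We may assume $r-s\ge2$. Condition on $\mathcal G_r$, let $f$ be the map (3), and put $L=e^{r-s}/2>2$.

By Lemma 1, $|f(w)|\le L$ whenever $\operatorname{Im}w\ge C_0L^{-1/2}$. Lemma 2, applied to $f/L$, covers the set $E=\{|f|\ge e^{r-s}\}$ by discs $B(u_j,\varepsilon_j)$ with real centres and
$$
\sum_j\varepsilon_j^\alpha\le Ce^{-\alpha(r-s)/2}.
$$
Note that $\infty\notin E$, since $|f(\infty)|=1$.

By the Markov property, $e^r\gamma(\rho_r+t)=f(m^{-1}(\tilde\gamma(t)))$, where $\tilde\gamma$ is a curve of the same kind as $\gamma$. If $\gamma[\rho_r,\rho_{r+1}]\not\subset\mathbb D_s$, then by (2) the set $m^{-1}(\tilde\gamma[0,t_0])$ meets $E$, and hence one of the discs. Lemma 3 gives
$$
\mathbb P\{\gamma[\rho_r,\rho_{r+1}]\not\subset\mathbb D_s\mid\mathcal G_r\}\le C\sum_j\varepsilon_j^\alpha\le Ce^{-\alpha(r-s)/2}.
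$$
Apply this with $r+n$ in place of $r$, take conditional expectations given $\mathcal G_r$, and sum over $n\ge0$. Since $\rho_{r+n}\to\infty$, this proves (1). ∎
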